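# Maximum Scatter TSP: a nearly optimal approximation scheme, and NP-hardness in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1-\varepsilon)$-approximation for Maximum Scatter TSP in $\mathbb R^d$ with running time $O(n)+2^{\tilde O(\varepsilon^{-(d-1)/2})}$. The previous exponent was $\varepsilon^{-d}$. Under the Exponential Time Hypothesis (ETH), the new exponent is optimal up to logarithmic factors for every $d\ge2$. The lower bound also shows that the problem is NP-hard in the Euclidean plane. In contrast, we solve it exactly in polynomial time for every fixed polyhedral norm. For general doubling metrics we give a near-linear-time scheme and show that the exponent $\varepsilon^{-d}$ is optimal under ETH.

## 1. Introduction

The *scatter* of a tour through $n\ge 3$ points is the length of its shortest edge. Maximum Scatter TSP (MSTSP) asks for a tour of maximum scatter, denoted OPT. Throughout, $d$ is fixed and $0<\varepsilon\le 1/2$.

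**Previous results.** Arkin, Chiang, Mitchell, Skiena and Yang [1] gave a $1/2$-approximation for general metrics and showed that this ratio is optimal unless P = NP. Fekete [7] (see also [3]) proved NP-hardness in Euclidean $\mathbb R^d$ for $d\ge3$.

Kozma and Mömke [12] gave a $(1-\varepsilon)$-approximation in doubling dimension $d$ with running time $\tilde O(n^3+2^{O(K\log K)})$, where $K\le(13/\varepsilon)^d$. They reduce the problem to many-visits TSP on $K$ cities. Berger, Kozma, Mnich and Vincze [5] solved that problem in single-exponential time, and Kowalik et al. [11] improved the base. The best bound known to us, both in doubling metrics and in $\mathbb R^d$, is therefore
$$\tilde O\big(n^3+2^{O(\varepsilon^{-d})}\big).$$
Kozma and Mömke asked whether the dependence on $\varepsilon$ can be improved, whether there are faster schemes in low dimension, and whether the planar problem is NP-hard.

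**New results.**

**Theorem 1.** For every fixed norm on $\mathbb R^d$, $d\ge2$, a tour of scatter at least $(1-\varepsilon)\mathrm{OPT}$ can be found deterministically in time
$$O(n)+2^{O(\varepsilon^{-(d-1)/2}\log^2(1/\varepsilon))}.$$

**Theorem 2.** Under ETH, for no $d\ge 2$ does Euclidean MSTSP in $\mathbb R^d$ have a $(1-\varepsilon)$-approximation running in time $2^{o(\varepsilon^{-(d-1)/2})}n^{O(1)}$. Moreover, MSTSP in the Euclidean plane is strongly NP-hard, and Hamiltonicity is NP-complete in complements of unit disk graphs.

**Theorem 3.** For a fixed norm whose unit ball is a polytope with $k$ facets, MSTSP can be solved exactly in time $n^{O(k^2)}$.

**Theorem 4.** In metrics of doubling dimension at most $d$, where $d\geq1$ is an integer, a $(1-\varepsilon)$-approximation can be found deterministically in time $O(n\log n)+2^{O(\varepsilon^{-d})}$. Under ETH, time $2^{o(\varepsilon^{-d})}n^{O(1)}$ is impossible.

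In the plane, the exponent drops from $\varepsilon^{-2}$ to $\tilde O(\varepsilon^{-1/2})$. A factor $\log^2(1/\varepsilon)$ in the exponent remains between Theorems 1 and 2. Running times count arithmetic operations, distance evaluations and rounding to a grid at unit cost.

**Method.** We route every tour edge along one of $k$ directed lines, one per facet of a polyhedral norm. This combines the tunnels of Barvinok et al. [3] with the one-line model of Gilmore and Gomory [9]. We show that some solution has a chain of small cuts with very simple pieces between them (Sections 3 and 4), and we find it by dynamic programming (Section 5). Section 3 uses random sampling followed by Hoffman's theorem, as in work on asymmetric TSP [2]. The truncation step in Section 4 is modelled on deferred acceptance [8].

**Tools.** We use the following standard theorems.

* *Gale* [13, Ch. 11]. Supplies and demands of equal total can be routed if and only if the net demand of every node set is at most the capacity entering it.
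* *Hoffman* [13, Ch. 11]. Given integer lower and upper bounds on arcs, an integral circulation exists if and only if, for every node set, the total lower bound leaving it is at most the total upper bound entering it.
* *Karger–Stein* [10]. A weighted graph on $m$ nodes whose cuts all have weight at least $\lambda>0$ has at most $m^{2j}$ cuts of weight at most $j\lambda$, for each integer $j\ge1$.

## 2. Routes and cuts

Let $V$ be a finite set with integer multiplicities $\mu(v)\ge1$ summing to $n$. Let $i\mapsto\bar i$ be an involution of $[k]$, and let $\alpha_i,\beta_i:V\to\mathbb R$ satisfy $\alpha_{\bar i}=-\beta_i$. Call $u,v$ *adjacent* if $\alpha_i(u)\le\beta_i(v)$ for some $i$. This relation is symmetric. Put $m=(2k+1)|V|$.

**Proposition 5.** In time $O(n)+m^{O(k\min(k,\log m))}$ one can find a cyclic sequence that contains each $v$ exactly $\mu(v)$ times and has consecutive entries adjacent, or decide that none exists.

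Suppose $\|x\|=\max_{i\le k} f_i(x)$ for linear functionals with $f_{\bar i}=-f_i$. With $\alpha_i=f_i+\ell/2$ and $\beta_i=f_i-\ell/2$, adjacency means distance at least $\ell$. Trying every pairwise distance $\ell$ therefore gives Theorem 3. Sections 2–5 prove the proposition.

**Routes.** *Line $i$* is the directed path through the nodes $(i,r)$, for $r\in\alpha_i(V)\cup\beta_i(V)$, in increasing order of $r$. Let $\Lambda$ be the set of all line nodes. Add the arcs $v\to(i,\alpha_i(v))$ and $(i,\beta_i(v))\to v$ for all $v,i$. The resulting digraph has at most $m$ nodes.

A *route* is a closed walk that visits each $v\in V$ exactly $\mu(v)$ times. The sequences in Proposition 5 are exactly the restrictions of routes to $V$. By Euler's theorem, routes correspond to integral circulations with connected support and throughput $\mu(v)$ at each $v$.

Define $\bar v=v$ and $\overline{(i,r)}=(\bar i,-r)$. This map reverses all arcs, so the mirror image of a route, read backwards, is a route.

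**Steps and cuts.** For a node $z$, let $H(z)$ be the set of line nodes reachable from $z$, and $T(z)$ the set of line nodes that reach $z$. In both cases we use paths, possibly trivial, with no interior node in $V$. Thus $H(z)$ is a union of suffixes of lines and $T(z)$ is a union of prefixes.

A *step* $e=(z,z')$ is one traversal of an arc by a given route. Put $H(e)=H(z)$ and $T(e)=T(z')$. These two sets intersect.

A *cut* is a set $X\subseteq\Lambda$ that is a union of prefixes of lines. There are $m^{O(k)}$ cuts. A step $e$ *crosses* $X$ if $H(e)\cap X\neq\emptyset$ and $T(e)\not\subseteq X$. Let $\sigma(X)$ be the number of crossing steps. With brackets denoting indicators, put
$$\nu_X(z)=[H(z)\cap X\ne\emptyset]+[T(\bar z)\subseteq X].$$

**Lemma 6.** The number $\sigma(X)$ does not depend on the route. At most $2\sigma(X)$ steps $(z,z')$ of a route have $\nu_X(z)\ne\nu_X(z')$.

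*Proof.* Write $a(z)=[H(z)\cap X\neq\emptyset]$ and $b(z)=[T(z)\subseteq X]$. For a step $(z,z')$, the difference $a(z)-b(z')$ is $1$ if the step crosses $X$ and $0$ otherwise. On line nodes $a=b$. Summing over the steps gives $\sigma(X)=\sum_{v}\mu(v)(a(v)-b(v))$, which proves the first claim.

Every node satisfies $\nu_X(z)=a(z)+b(\bar z)=b(z)+a(\bar z)$. If neither $(z,z')$ nor its mirror step $(\bar z',\bar z)$ crosses $X$, then $a(z)=b(z')$ and $b(\bar z)=a(\bar z')$, so $\nu_X(z)=\nu_X(z')$. The route and its mirror image each have $\sigma(X)$ crossing steps. ∎

Assume from now on that a route exists. **Fix a route that uses as many distinct line arcs as possible.** All steps refer to this route. Let $h=C\min(k,\lceil\log m\rceil)$ for a sufficiently large integer constant $C$.

We also use an auxiliary network $\mathcal N$. It contains the lines, with infinite capacities. For each step $e$ it has a unit-capacity arc $e^-\to e^+$, together with infinite-capacity arcs from all of $T(e)$ to $e^-$ and from $e^+$ to all of $H(e)$.

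## 3. Expanding boxes

A *box* $K$ is a union of nonempty intervals $[p_i,q_i]$ on distinct lines. A *split* of $K$ is a partition $(Z,Z')$ into nonempty sets in which $Z$ is a union of prefixes of these intervals. A step $e$ *bridges* the split if $H(e)$ meets $Z$ and $T(e)$ meets $Z'$. Let $\langle Z\rangle$ be the number of lines meeting $Z$. The box is *expanding* if every split is bridged by at least $h\min(\langle Z\rangle,\langle Z'\rangle)$ steps.

**Lemma 7.** The fixed route uses every line arc inside every expanding box.

*Proof.* Let $K$ be expanding, with $|K|\ge2$. Delete the line nodes outside $K$ from $\mathcal N$. A node set with finite entering capacity meets $K$ in a union of prefixes $Z$, and the unit arc of every step bridging $(Z,K\setminus Z)$ enters the set. Hence the conditions of Gale and Hoffman need only be checked on splits. We regard flow along $t\to e^-\to e^+\to y$ as flow on a *virtual arc* $t\to y$ belonging to $e$.

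*Rerouting.* Take an integral circulation in this network that is positive on every line arc of $K$. For each virtual arc $t\to y$ that it uses, belonging to $e=(z,z')$, delete $e$ from the route and add paths from $z$ to $y$ and from $t$ to $z'$. Also add the line flow of the circulation.

The result is balanced and has the correct throughputs. It still uses every line arc used before. Indeed, a deleted line arc $(z,z')$ is restored by one of the two paths unless $y=z$ and $t=z'$, in which case it lies in $K$. Every remaining piece of the old route is attached to $K$.

If the intervals of $K$ are connected to one another in the result, it is a route, and the lemma follows from the maximal choice of the fixed route. We now construct a circulation with this property.

*A fractional circulation.* Order the intervals cyclically. Take independent uniform bits $\eta_i$ and put $\xi_i=\eta_i-\eta_{i+1}$. Place supply $(1+\xi_i)h/2$ at $q_i$ and demand $h/2$ at $p_i$.

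For a split $(Z,Z')$, the net demand of $Z$ is at most $h\langle Z\rangle$. It equals the net supply of $Z'$, so it is also at most $h\langle Z'\rangle$. By Gale's theorem a flow exists. Average these flows over $\eta$ and add $h/2$ along each interval. This gives a fractional circulation $\phi$.

For $\emptyset\neq S\subsetneq K$, let $\Phi(S)$ be the $\phi$-weight of the line arcs and virtual arcs between $S$ and $K\setminus S$. Each direction carries $\Phi(S)/2$. We claim that
$$\Phi(S)\ge h/4. \tag{1}$$
This is clear if $S$ divides an interval. Otherwise the flow for $\eta$ sends net amount $(h/2)\sum_{i:\,p_i\in S}\xi_i$ out of $S$. The sum is a nonzero integer linear form in $\eta$, so it is nonzero with probability at least $1/2$. This proves (1).

*Sampling.* Only virtual arcs enter the first part of a split, so their total weight is at least $h/8$. Each step carries weight at most $1$. We can therefore partition the cyclic sequence of steps into at least five contiguous *windows*, each of weight between $1$ and $3$.

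Let $\rho=1/32$. Independently, declare each window *closed* with probability $\rho$, *open* with probability $\rho$, and *free* otherwise. In each open window, choose one virtual arc with probability proportional to its weight. Our circulation will use each chosen arc and no other virtual arc of a non-free window.

Consider two open windows that are consecutive or separated by one closed window. Let their chosen arcs be $t_1\to y_1$ and $t_2\to y_2$, in route order. The part of the route between these two steps survives the rerouting and joins $t_1$ to $y_2$. Call this a *link*.

For a split $(Z,Z')$, let $\Delta(Z)$ be the number of chosen arcs leaving $Z$, plus the weight of the virtual arcs of non-free windows entering $Z$. We want:

* (a) the links connect all intervals;
* (b) $\Delta(Z)\le\Phi(Z)/4$ for every split.

These two conditions suffice. A split divides at most $\Phi(Z)/h\le\Phi(Z)/4$ intervals. So by (b), the number of line arcs and chosen arcs leaving $Z$ is at most the weight entering $Z$ in free windows. That weight is at most the number of bridging steps in free windows. Hoffman's theorem gives the circulation, and (a) gives connectivity.

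*Probability estimates.* Let $S$ be a nonempty proper union of intervals. Let $W$ be a window, and let $\Phi_W$ be the weight of its arcs crossing $S$. With probability $\rho^2$ both neighbours of $W$ are open, say with arcs $t_1\to y_1$ and $t_2\to y_2$. If $S$ separates $t_1$ from $y_2$, closing $W$ creates a link across $S$. If not, choosing any arc of $W$ that crosses $S$ creates one. So these three windows create a link across $S$ with probability at least $\rho^3\Phi_W/3$.

Colour the windows with five colours so that windows of equal colour have disjoint triples, and take the colour with the largest $\sum_W\Phi_W$. By independence, the probability that no link crosses $S$ is at most $\exp(-\rho^3\Phi(S)/15)$.

Next, $\Delta(Z)$ is a sum of independent variables in $[0,4]$, with mean at most $3\rho\Phi(Z)/2\le\Phi(Z)/16$. By Chernoff's bound, (b) fails for $Z$ with probability $\exp(-\Omega(\Phi(Z)))$.

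If $h\ge C\log m$, then (1) and the Karger–Stein bound show that the total failure probability is $O\big(\sum_{j\ge1}m^{2j+2}e^{-\Omega(jh)}\big)<1$.

Otherwise $h=Ck$. A union bound over at most $2^k$ sets $S$ gives an outcome satisfying (a). Keep at most $k-1$ links that connect the intervals, and declare free every window not needed for them. At most $3k$ windows remain non-free, so $\Delta(Z)\le12k\le h/16\le\Phi(Z)/4$. ∎

## 4. A chain of small cuts

Put $c=2h$ and $w=14ck$.

**Lemma 8.** There are cuts $\emptyset=X_0\subset\dots\subset X_r=\Lambda$ such that every $\sigma(X_s)\le w$ and the fixed route uses every line arc inside each $X_s\setminus X_{s-1}$.

*Proof.* A *thread* is a sequence $v_0e_1v_1\dots e_lv_l$ of line nodes and steps, with $l\ge0$, $v_{j-1}\in T(e_j)$ and $v_j\in H(e_j)$. Its *start* is $v_0$, its *end* is $v_l$, and $v_1,\dots,v_{l-1}$ are its *inner nodes*.

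A *configuration* consists of cuts $X\subseteq Y$, a set $I$ of *live* lines, and a family $\mathcal W$ of threads in which no step occurs twice. Write $M=Y\setminus X$. Call a node *active* if it is an inner node or lies in $M$. We require the following.

* **(C1)** All thread nodes and all of $M$ lie on live lines. Each line carries at most $c$ starts and at most $c$ ends. Along each line the ends come first, then the active nodes, then the starts, with ties allowed.
* **(C2)** Each thread visits $\Lambda\setminus Y$, $M$ and $X$ in this order, possibly skipping some of them. If $v_j\in M$, then $H(e_j)\cap X=\emptyset$ and $T(e_{j+1})\subseteq Y$, whenever these steps exist.
* **(C3)** Let $b$ be the number of steps crossing $X$ or $Y$, and let $o$ be the number of starts and ends outside $M$. Then $b\le o+14c(k-|I|)$.

Since $o\le2c|I|$, every configuration has $\sigma(X),\sigma(Y)\le w$. The definition is symmetric under reversing lines and threads, exchanging $H$ with $T$, and replacing $(X,Y)$ by $(\Lambda\setminus Y,\Lambda\setminus X)$.

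Call a step *internal* if $H(e)\cap X=\emptyset$ and $T(e)\subseteq Y$. The definition of crossing gives:

> (∗) If $X\subseteq X'\subseteq Y$ and $e$ crosses $X'$ but neither $X$ nor $Y$, then $e$ is internal, $H(e)$ meets $X'\setminus X$, and $T(e)$ meets $Y\setminus X'$.

We show that every configuration admits a chain from $X$ to $Y$ with the required properties. The lemma then follows from the configuration with $X=\emptyset$, $Y=\Lambda$, all lines live and no threads. We use lexicographic induction on
$$\big(|I|,\ |M|,\ ck-|\mathcal W|,\ \text{total thread length}\big).$$
The case $M=\emptyset$ is trivial. Otherwise use the first case below that applies.

**Case 1: some live line has no active node.** Remove it from $I$, and delete the at most $2c$ threads that start or end on it. This lowers $o$ by at most $4c$, so we still have a configuration.

**Case 2: some live line has fewer than $c$ ends and its first active node is outside $M$, or the symmetric situation holds for starts.** That node is an inner node of a thread. Truncate the thread so that it ends there. Conditions (C1) and (C2) persist, and $o$ does not decrease. Starts are handled symmetrically.

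In the remaining cases, let $p_i$ and $q_i$ be the first and last active nodes on the live line $i$. These intervals form a box $K\supseteq M$.

**Case 3: $|\mathcal W|<c|I|$.** Some live line $i$ has fewer than $c$ starts, and some live line $j$ has fewer than $c$ ends. Since Case 2 does not apply, $q_i,p_j\in M$.

The part of a thread in $M$, if any, is contiguous. Call it a *stretch*. A stretch either begins at the start of its thread or is preceded by an *entry step*. It either finishes at the end of its thread or is followed by an *exit step*. By (C2), a step of a thread is internal exactly when it lies within a stretch.

Restrict $\mathcal N$ to $M$, the nodes $e^\pm$ of internal steps, the nodes $e^+$ of entry steps, and the nodes $e^-$ of exit steps. The stretches form an integral flow in this network. Its sources are starts and entry steps, and its sinks are ends and exit steps. Let $R$ be the set of nodes reachable from $q_i$ in the residual network.

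Suppose $p_j\in R$. Augment by one unit, decompose the flow into paths, and discard cycles. Replace each run along a line by one of its nodes. This is valid because the sets $H$ are unions of suffixes and the sets $T$ are unions of prefixes. By (C1), runs at starts and ends are already single nodes. Reattach the old thread parts outside $M$. We obtain a configuration with one more thread, whose additional start and end are $q_i$ and $p_j$. Induction applies.

Suppose instead that $p_j\notin R$. No infinite-capacity arc leaves $R$, every unit arc leaving $R$ is saturated, and no flow enters $R$. Put $Z=M\setminus R$. Then $X'=X\cup Z$ is a cut strictly between $X$ and $Y$. We claim that $(X',Y)$, with the same lines and threads, is a configuration.

Condition (C1) is clear. For (C2), no stretch returns to $R$ after leaving it. If a thread node $v_a$ with $a\ge1$ lies in $M\cap R$, then $e_a^+\in R$, since it sends flow to $v_a$. Hence $H(e_a)$ misses $Z$.

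For (C3), consider a step newly counted in $b$. By (∗), its unit arc leaves $R$. It therefore lies on a stretch whose sink is outside $R$, and different such steps lie on different stretches. There are two possibilities.

* The sink is an end. This end lies in $Z$ and is newly counted in $o$.
* The sink is an exit step $e$. Then $e^-\notin R$ gives $T(e)\cap M\subseteq Z$, so $T(e)\subseteq X'$ by (C2). Thus $e$, which crossed $X$, is no longer counted in $b$.

So $b-o$ does not increase, which proves the claim. By symmetry $(X,X')$ is also a configuration. Concatenate the two chains given by induction.

**Case 4: every live line has exactly $c$ starts and $c$ ends.** If $K$ is expanding, Lemma 7 shows that $X\subset Y$ is the required chain.

Otherwise take a split $(Z,Z')$ bridged by $\beta<h\min(\langle Z\rangle,\langle Z'\rangle)$ steps. For the analysis, move each start to the node $q_i$ of its line and each end to the node $p_i$ of its line. By (C1), this gives valid threads inside $K$.

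Suppose the split divides $g$ intervals. Then $Z$ contains $cg$ more ends than starts, so at least $cg$ thread steps lead from $Z'$ to $Z$. All of them bridge the split. Hence
$$g\le\beta/c<\tfrac12\min(\langle Z\rangle,\langle Z'\rangle).$$

Let $X'=X\cup(Z\cap M)$, which is a cut. We build a configuration for $(X',Y)$. Remove from $I$ the lines whose intervals lie entirely in $Z$; there are more than $\langle Z\rangle/2$ of them. Delete every thread that uses a bridging step, or that starts or ends on a line meeting $Z$. This deletes at most $\beta+2c\langle Z\rangle\le3c\langle Z\rangle$ threads.

A surviving thread has its moved start in $Z'$ and uses no bridging step. It therefore stays in $Z'$, and $H(e)$ misses $Z$ for each of its steps. So the surviving threads, with their original starts and ends, satisfy (C1) and (C2).

By (∗), $b$ increases by at most $\beta\le c\langle Z\rangle$. Also $o$ decreases by at most $6c\langle Z\rangle$. The last term in (C3) increases by more than $7c\langle Z\rangle$, so (C3) holds.

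By symmetry there is also a configuration for $(X,X')$. Both have fewer live lines, and we concatenate their chains. ∎

## 5. Proof of Proposition 5

For every triple of cuts $(X,X',X'')$, form the set
$$\{z\in V\cup\Lambda:\ \nu_X(z)\ge1,\ \text{ or }\ \nu_{X'}(z)\ge1\text{ and }\nu_{X''}(z)=2\}.$$
Let $\mathcal U$ be the family of these $m^{O(k)}$ sets. It can be listed without knowing a route.

**Lemma 9.** The family $\mathcal U$ contains a chain from $\emptyset$ to $V\cup\Lambda$ with the following properties.

1. For each member $U$, at most $6w$ steps have exactly one endpoint in $U$.
2. The line nodes in each difference of consecutive members can be partitioned into at most $2k$ intervals, and the fixed route uses all arcs inside these intervals.

*Proof.* Take the cuts of Lemma 8. Label a node $z$ by $(s,t)$, where $s$ is the first index with $\nu_{X_s}(z)\ge1$ and $t$ is the first with $\nu_{X_t}(z)=2$. The nodes with label lexicographically at most $(s,t)$ form the member of $\mathcal U$ given by $(X_{s-1},X_s,X_t)$. Property 1 follows from Lemma 6.

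Let $M_s=X_s\setminus X_{s-1}$. A line node has label $(s,t)$ exactly when $z\in M_s$ and $\bar z\in M_t$, or $z\in M_t$ and $\bar z\in M_s$. On each line, each alternative defines an interval inside $M_s$ or $M_t$. This gives Property 2. ∎

**Partial solutions.** Let $x^*$ be the vector of arc multiplicities of the fixed route, and fix $v^*\in V$. For a node set $U$, consider a nonnegative integer vector on the arcs with an endpoint in $U$ that satisfies conservation and the throughput constraints at the nodes of $U$.

Its *boundary* is its restriction to the arcs with exactly one endpoint in $U$. Its *ports* are $v^*$ and both endpoints of every positive boundary arc. It is a *partial solution* if every connected component of its support contains a port. Its *signature* is its boundary together with the partition of the ports by connectivity. There are $m^{O(w)}$ signatures with boundary total $O(w)$.

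The restriction $x^*_U$ of $x^*$ is a partial solution. Call a partial solution *good* if it has the boundary of $x^*_U$ and connects all pairs of ports that $x^*_U$ connects. Goodness depends only on the signature. A partial solution on $V\cup\Lambda$ is a route.

**One difference.** Let $B$ be a difference of consecutive members in Lemma 9. In the support of $x^*_B$, contract each interval from Property 2 that the route visits. Every node other than these intervals and the ports lies in $V$, and no arc joins two such nodes. A minimal forest preserving connectivity among the $O(w)$ intervals and ports therefore has $O(w)$ arcs.

Enumerate the boundary (of total at most $12w$), the visited intervals and this forest. There are $m^{O(w)}$ choices. For each choice, look for an integral flow that:

* has this boundary and the correct throughputs;
* is positive on the forest and on the arcs inside the chosen intervals;
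* avoids all other line nodes of $B$.

This is a flow problem with lower bounds, solvable in $m^{O(1)}$ operations. For the correct choice it is feasible, as $x^*_B$ shows. Every solution is then a good partial solution. Indeed, it preserves all connections among intervals and ports, every visited interval is connected to a port, and every arc it uses touches an interval or a port.

**Dynamic program.** Process $\mathcal U$ by increasing size, starting from the empty partial solution. For each set, store one partial solution for each signature found with boundary total at most $6w$. For every pair $U\subset U'$ in $\mathcal U$, run the enumeration above on $B=U'\setminus U$. Combine each result with each stored solution on $U$ that agrees with it on common arcs, and keep the valid combinations.

Good partial solutions on $U$ and $B$ combine to a good one on $U'$. To see this, note that the supports of $x^*_U$ and $x^*_B$ meet only in common ports. So a path in $x^*_{U'}$ between ports of $U$ or $B$ breaks into port-to-port paths within the two parts, and each of these connections is preserved. Moreover, since $x^*$ is connected, every port of $U$ or $B$ is joined in $x^*_{U'}$ to a port of $U'$.

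By induction along the chain of Lemma 9, the algorithm finds the multiplicity vector of a route whenever one exists. It takes time $m^{O(w)}$, and $w=O(k\min(k,\log m))$.

To output the sequence, decompose the circulation into at most $m^2$ simple cycles with multiplicities. Take an Euler tour of one copy of each. Every cycle meets $V$, so the remaining copies can be spliced in while writing only their nodes in $V$. This takes time $O(n)+m^{O(1)}$. ∎

## 6. The approximation schemes

Balls are closed. For a point set $P$, let $r_P(o)$ be the least radius of a ball around $o$ containing more than half of $P$, and let $r(P)=\min_{p\in P}r_P(p)$. The graph of pairs at distance greater than OPT is not Hamiltonian. By Dirac's theorem it has a vertex of degree less than $n/2$, so $r(P)\le\mathrm{OPT}$, as in [1].

The next lemma is a linear-time version of an exchange argument in [12].

**Lemma 10.** Let $R=r_P(o)$. Then $\mathrm{OPT}\le2R$. Moving the points outside $B(o,5R)$ to arbitrary positions outside that ball does not change OPT. Tours transfer between the two instances in $O(n)$ time without loss of scatter.

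*Proof.* Call a point *near* if it lies in $B(o,R)$, and *far* if it lies outside $B(o,3R)$. By counting degrees, every tour has more near–near edges than far–far edges. In particular its scatter is at most $2R$.

If the tour has far–far edges, delete all of them and equally many near–near edges. Among the resulting paths, as many have two near ends as have two far ends. Concatenate these two kinds alternately, append the paths with one end of each kind, and close the cycle, always joining a near end to a far end.

The new edges are longer than $2R$, and no far–far edge remains. So every edge at a point outside $B(o,5R)$ is longer than $2R$, wherever that point is placed. ∎

**Proof of Theorem 1.** Let $o$ be the coordinatewise median and let $R=r_P(o)$. Both are found by linear-time selection. Some ball of radius OPT contains a majority of $P$, and $o$ lies in its bounding box. Hence $R=\Theta(\mathrm{OPT})$. If $R=0$, every tour is optimal. Otherwise scale so that $R=1$, and move all points outside $B(o,5)$ to one point at distance $6$ from $o$.

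Let $\delta$ be a small constant multiple of $\varepsilon$. Round the points to a grid of side $\delta$. This gives a set $V$ of $O(\varepsilon^{-d})$ locations with multiplicities.

By Dudley's theorem [6], a fixed convex body in $\mathbb R^d$ is approximated within Hausdorff distance $\delta$ by a polytope with $O(\delta^{-(d-1)/2})$ facets. Apply his construction to the convex hull of the grid points in the unit ball, and intersect the result with its reflection in the origin. In time $\delta^{-O(1)}$ this gives a polyhedral norm with $k=O(\varepsilon^{-(d-1)/2})$ facets that is within a factor $1\pm O(\delta)$ of the given norm.

Rounding and changing the norm alter each distance by $O(\delta)$. Solve the new instance exactly by applying Proposition 5 to each of at most $|V|^2$ thresholds, writing out a tour only for the best one. Since $m=\varepsilon^{-O(1)}$, the total time is $O(n)+2^{O(k\log^2(1/\varepsilon))}$. ∎

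**Proof of the upper bound in Theorem 4.** We first find $o\in P$ with $r_P(o)\le3r(P)$, by recursion on two halves of $P$. Let $B(p,r)$ attain $r=r(P)$. This ball contains a majority of one half $P'$, so $r(P')\le2r$. The recursive answer $o'$ for that half has a majority of $P'$ within distance $6r$. That majority meets $B(p,r)$, so $r_P(o')\le8r$.

Let $o''$ be the better of the two recursive answers, and put $\rho=r_P(o'')\le 8r$. A greedy $\rho/8$-net of $P\cap B(o'',\rho)$ has $O(1)$ points. One of them is within $2r$ of $p$, and so has $r_P\le3r$. Return the best net point. The recursion takes $O(n\log n)$ time.

Now $R=r_P(o)=\Theta(\mathrm{OPT})$. Replace the points outside $B(o,5R)$ by copies of one of them. Round to a greedy $\Theta(\varepsilon R)$-net, which has $K=O(\varepsilon^{-d})$ points. This costs $O(Kn)=O(n\log n+K2^K)$. For each of at most $K^2$ thresholds, solve many-visits TSP in time $K^{O(1)}(5^K+\log n)$ by [5]. Expand the best solution and apply Lemma 10. ∎

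## 7. Lower bounds

### 7.1 Doubling metrics

Under ETH, Hamiltonicity of balanced bipartite graphs on $N$ vertices has no $2^{o(N)}$ algorithm (see the hardness section of [12]). By trying each edge and subdividing it an even number of times, we may assume $N=2^{dD}$ for an integer $D$.

Identify the vertices with the strings in $[2^d]^D$, so that the first letter determines the colour class. Give distinct strings distance $2^{-j}$, where $j$ is the length of their longest common prefix. Then raise the distance of each pair adjacent in the graph from $1$ to $1+2^{-D}$. This is a metric, because in a triangle with a raised side, another side is at least $1$ and the third is at least $2^{-D}$.

A ball of radius $r\ge1$ is covered by the $2^d$ first-letter classes, each of diameter at most $1/2$. A ball of radius $r<1$ is a single point, or is a prefix class that splits into $2^d$ classes of diameter at most $r/2$. So the doubling dimension is at most $d$.

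An approximation with $\varepsilon=2^{-D-2}$ decides Hamiltonicity, and $\varepsilon^{-d}=O(N)$. This completes the proof of Theorem 4. ∎

### 7.2 From satisfiability to disjoint grid cycles

We now prove Theorem 2. A *(3,3)-formula* is a CNF formula with clauses of size at most three in which each variable occurs at most three times. We use two results of de Berg et al. [4].

* Under ETH, satisfiability of (3,3)-formulas of size $N$ has no $2^{o(N)}$ algorithm.
* The same holds for (3,3)-formulas given with a crossing-free drawing of the incidence graph in an $N\times N$ grid (Grid Embedded SAT).

Both are proved by polynomial reductions from 3-SAT. We use the first for $d\ge3$ and the second for $d=2$.

Delete tautological clauses, and repeatedly delete the clauses containing a variable that occurs with only one sign. Treat the connected components of the formula separately. After flipping signs, each variable occurs negatively in one clause $C_0$, and positively in a clause $C_1$ and possibly a clause $C_2$.

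**A constrained connectivity problem.** We build a multigraph $Q$ in which some vertices $v$ have a set $S_v$ of incident edges. There is a vertex for each clause. For each variable, do the following.

* Add a vertex $x$, *literal edges* $xC_0$ and $xC_1$, and a *backbone edge* $C_0C_1$.
* If $C_2$ exists, also add a vertex $x'$, an edge $xx'$, a literal edge $x'C_2$ and a backbone edge $C_0C_2$. In this case put $S_x=\{xC_1,xx'\}$ and $S_{x'}=\{xx',x'C_2\}$.

For a clause $C$, let $S_C$ be the set of its literal edges.

*The formula is satisfiable if and only if $Q$ has a connected spanning subgraph that omits an edge of every $S_v$.*

Given a satisfying assignment, take the backbone edges, which connect all clauses. Add $xC_0,xx'$ for each true variable and $xC_1,x'C_2$ for each false one, where these edges exist. All constraints hold.

Conversely, given such a subgraph, make a variable true exactly when $xC_0$ is used. If $xC_0$ is omitted, then $xC_1$ is used, since $x'$ has degree at most one. Then $xx'$ is omitted and $x'C_2$ is used. Thus every omitted literal edge belongs to a true literal, and all clauses are satisfied.

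**Cycles and contacts.** Consider vertex-disjoint cycles in the grid $[s]^d$, and call direction $e_d$ vertical. A *contact* is a row of two to four vertical unit edges, called *strands*, such that:

* the strands lie on distinct cycles;
* consecutive strands differ by translation by $e_1$;
* no other cycle edge is a translate of a strand by $\pm e_j$ with $j<d$.

Different contacts share no strand. A *selection* chooses disjoint pairs of consecutive strands in each contact. It is *connecting* if the chosen pairs connect all the cycles.

We use a cycle $O_v$ for each vertex of $Q$, and a cycle $I_v$ for each set $S_v$. Each edge $uv$ gets a contact whose strands lie on $I_u,O_u,O_v,I_v$, in this order. The strand on $I_u$ is present only if $uv\in S_u$, and likewise for $v$.

*A connecting selection exists if and only if the formula is satisfiable.* Given the subgraph of $Q$, choose the pair $O_uO_v$ at each used edge, and the available pairs $I_uO_u$ and $O_vI_v$ at each omitted edge. Conversely, $I_v$ can be paired only with $O_v$. So in a connecting selection, the edges at which $O_uO_v$ is chosen form a connected spanning subgraph that omits an edge of each $S_v$.

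*These cycles can be drawn with $s=O(N^{1/(d-1)})$.*

For $d=2$, refine the given drawing by a constant factor. Place $x'$ on the edge from $x$ to $C_2$, and run the backbone edges alongside the literal edges. This creates no crossing, because variables have degree at most three. Since $Q$ has bounded degree, we may draw its vertices as small filled squares and its edges as well-separated grid paths, each with a long horizontal segment.

Remove a gap of length $5$ from the middle of that segment in each edge. This leaves a star around each vertex. Let $O_v$ be the boundary of the $\ell_\infty$-neighbourhood of radius $2$ of the star at $v$. Let $I_v$ be the boundary of the neighbourhood of radius $1$ of its substar given by $S_v$. The strands at positions $1,2,3,4$ in each gap, where present, form the required contact.

For $d\ge3$ we use mesh routing, as in the cube wiring theorem of [4]. Place the $O(N)$ contacts well apart near the floor. Lead their strand endpoints by short disjoint paths to distinct points of a horizontal array with spacing $3$ and $r^{d-1}$ positions, where $r=O(N^{1/(d-1)})$ is even. It remains to join these points in prescribed pairs. For this it suffices to route a permutation of the array that makes every pair neighbouring.

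By repeated use of König's edge-colouring theorem, any permutation of the array is a product of $2d-3$ permutations that each change only one coordinate. Each factor is routed in height $O(r)$ as follows. In every row, the $j$-th wire rises to height $j$, moves one unit along another horizontal axis, and runs parallel to the row to its destination. It then moves one more unit sideways and rises to height $r+1$, where all wires move back two units. These paths are disjoint.

### 7.3 From grid cycles to points

Map $z\in\mathbb R^d$ to $(x,t)$, where
$$x=2(z_1,\dots,z_{d-1}),\qquad t=100d\,z_d+\textstyle\sum_j x_j.$$
A *site* is a point on one of the cycles at which $t$ is an integer. Sites have integral $x$. Consecutive sites on a cycle differ by exactly $1$ in $t$ and by at most $1$ in $x$.

For each contact, let $\tau$ be the value of $t$ at the midpoint of its first strand, and *mark* the sites with $t=\tau$ on its strands. Put $\kappa_q=1$ for marked sites $q$ and $\kappa_q=0$ otherwise. We need two facts.

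**(F1)** Sites on different cycles with $|t-t'|\le1$ have $|x-x'|\ge2$. Indeed, disjoint grid edges are at $\ell_\infty$-distance at least $1$. So $|x-x'|<2$ would force $|z_d-z'_d|\ge1$, and hence $|t-t'|>1$.

**(F2)** A site with $t\in\{\tau-1,\tau\}$ that is within $x$-distance $2$ of a marked site of the contact lies on a strand of that contact. Indeed, its coordinate $z_d$ differs from that of the midpoint by at most $(7+2\sqrt d)/(100d)<1/2$. It therefore lies on a strand or on a unit translate of one, and the definition of a contact applies.

Following Fekete [7], we place points near two antipodal caps of a sphere. Here the radius will encode $t$. Let $L=C's$ for a large integer constant $C'=C'(d)$, and define the unit vector $u(x)=\big(x/L,\sqrt{1-|x|^2/L^2}\big)$. For every site $p$ with a cycle neighbour of larger $t$, and every site $q$ with a cycle neighbour of smaller $t$, create the respective points
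$$a_p=\Big(1-\frac{3t_p}{4L^2}\Big)u(x_p),\qquad b_q=-\Big(1+\frac{3t_q+\kappa_q+1/2}{4L^2}\Big)u(x_q).$$

Let $\Gamma$ be the graph of pairs at distance at least $2$. Points on the same cap are at distance less than $1$, so $\Gamma$ is bipartite.

Put $g=3(t_q-t_p)+\kappa_q+1/2$. For unit vectors we have $|\rho u+\rho'u'|^2=(\rho+\rho')^2-\rho\rho'|u-u'|^2$. Since $|x|,|t|=O(s)$, for large $C'$ this gives
$$L^2\big(|a_p-b_q|^2-4\big)=\theta_1g-\theta_2|x_p-x_q|^2,\qquad \theta_1,\theta_2\in[0.99,1.01]. \tag{2}$$

Suppose $t_q\le t_p+1$. Then $g\le9/2$ and $g\in\mathbb Z+\frac12$, while $|x_p-x_q|^2$ is an integer. So (2) has absolute value at least $1/3$, and
$$a_pb_q\in E(\Gamma)\iff |x_p-x_q|^2\le3(t_q-t_p)+\kappa_q. \tag{3}$$
Round all coordinates to multiples of $1/(C''L^2)$, for a large integer constant $C''$. This preserves (3), with margin at least $1/4$ in (2).

**Lemma 11.** The graph $\Gamma$ is Hamiltonian if and only if a connecting selection exists. Every edge $a_pb_q$ of a Hamiltonian cycle has $t_q\le t_p+1$.

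*Proof.* Let $F$ consist of the edges $a_pb_q$ for consecutive sites with $t_q=t_p+1$, and the edges $a_pb_p$ whenever both points exist. By (3), $F$ is a 2-factor of $\Gamma$, with one component for each grid cycle. By (3) and (F2), the edges $a_pb_p$ are the only edges $a_pb_q$ of $\Gamma$ with $t_q\le t_p$.

Fix an integer $t$. Let $A=\{a_p:t_p\ge t\}$ and $B=\{b_q:t_q>t\}$. The only edges from $A$ to vertices outside $B$ are the edges $a_pb_p$ with $t_p=t$. Say there are $f$ of them. The factor $F$ uses all of them, and all its edges at $B$ go to $A$. Hence $2|A|=2|B|+f$.

This equality forces every 2-factor to use these $f$ edges and to join $B$ only to $A$. As $t$ is arbitrary, every 2-factor contains all edges $a_pb_p$, and contains no edge with $t_q\ge t_p+2$.

By (3), (F1) and (F2), the remaining edges between different components of $F$ occur only at contacts. At a contact, each marked $b_q$ needs one further edge. That edge goes to a point $a_p$ at time $\tau-1$ on the same or a neighbouring strand, and each such $a_p$ accepts exactly one. These edges define a permutation of the strands that moves each strand by at most one place. Such a permutation consists of disjoint transpositions of consecutive strands. So every 2-factor defines a selection, and for a Hamiltonian cycle this selection is connecting.

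Conversely, from a connecting selection keep pairs that form a spanning tree on the grid cycles. Apply their transpositions to $F$ one at a time. Each uses edges allowed by (3) and merges two different cycles. The result is a Hamiltonian cycle. ∎

**Proof of Theorem 2.** If the formula is satisfiable, then $\mathrm{OPT}^2\ge4+1/(4L^2)$. Otherwise $\mathrm{OPT}<2$. An approximation with $\varepsilon=1/(40L^2)$ distinguishes the two cases. There are $N^{O(1)}$ points, and
$$\varepsilon^{-(d-1)/2}=O(s^{d-1})=O(N).$$
This proves the ETH bound.

For $d=2$, scaling makes all coordinates polynomially bounded integers. To obtain a single instance from a disconnected formula, draw the components of $Q$ side by side and join them by backbone edges between clause vertices on their outer faces. The grid remains of polynomial size. So planar MSTSP is strongly NP-hard. Since $\Gamma$ is the complement of a unit disk graph, the last claim follows as well. ∎
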